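\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Pk}{P^{(k)}_{kn}}
\newcommand{\Ck}{C^{(k)}_{kn}}

\title{Long monochromatic tight paths and cycles\\ in multipartite hypergraphs and matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every uniformity $k$, we determine asymptotically which complete multipartite $k$-graphs contain a monochromatic tight cycle on $kn$ vertices in every $2$-edge-coloring: for each $j<k$, there must be $(k+1-j+o(1))n$ vertices outside the $j$ largest parts. This is a case of a min-max theorem that holds for the hypergraph of bases of any matroid. It contains both the asymptotic form of a theorem of Balogh, Kostochka, Lavrov and Liu on multipartite graphs and Pfenninger's theorem on the Ramsey number of tight cycles.

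We also show that with four or more colors the answer has a different order of magnitude. In the balanced complete $k$-partite $k$-graph, the part size needed to force a monochromatic tight path on $kn$ vertices is $(2+o(1))n$ for two colors, whatever $k$ is. For all $r\ge4$ colors it is $\Theta(rkn)$, and more precisely $(r-O(1))k(n-1)$, with absolute implied constants.
\\
\\
{\small{\em Mathematics Subject Classification}: 05C55, 05C65, 05C38, 05B35.}\\
{\small{\em Key words and phrases}: Ramsey number, tight cycle, connected matching, matroid, star arboricity.}
\end{abstract}

\section{Introduction}

A {\em $k$-graph} is a $k$-uniform hypergraph; we identify it with its set of edges. The {\em tight path} $P^{(k)}_m$ has $m$ linearly ordered vertices, and its edges are the sets of $k$ consecutive vertices. The {\em tight cycle} $C^{(k)}_m$ is defined in the same way from a cyclic order. Two edges are {\em adjacent} if they share exactly $k-1$ vertices. The words {\em connected} and {\em component} always refer to this adjacency, and connected sets are nonempty.

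We write $G\mapsto_r F$ if each $r$-edge-coloring of $G$ has a monochromatic copy of $F$. For $s\ge k$, the $k$-graph $K^{(k)}_{n_1,\ldots,n_s}$ has disjoint parts of sizes $n_1\ge\ldots\ge n_s\ge1$, and its edges are the $k$-sets with at most one vertex in each part. For a $k$-partite $k$-graph $F$, the {\em $k$-partite Ramsey number} $b_r(F)$ is the least $N$ such that $K^{(k)}_{N,\ldots,N}\mapsto_r F$, where there are $k$ parts. We drop the superscript when $k=2$.

The $2$-color Ramsey numbers of paths in graphs were found by Gerencs\'er and Gy\'arf\'as~\cite{GG}. Faudree and Schelp~\cite{FS} and Gy\'arf\'as and Lehel~\cite{GL} showed that $b_2(P_{2n})=2n-1$. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} proved that $K_{n,n,n}$ forces monochromatic paths asymptotically as long as $K_{3n}$ does. Balogh, Kostochka, Lavrov and Liu then treated complete multipartite graphs with arbitrary part sizes. One of their four exact results on paths and cycles is the following.

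\begin{theorem}[\cite{BKLL}]\label{tBKLL}
Let $s\ge2$, let $n$ be large, and let $N=n_1+\ldots+n_s$. Then $K_{n_1,\ldots,n_s}\mapsto_2P_{2n}$ if and only if $N\ge3n-1$ and $N-n_1\ge2n-1$.
\end{theorem}

For more colors, constructions of DeBiasio, Gy\'arf\'as, Krueger, Ruszink\'o and S\'ark\"ozy and upper bounds of Buci\'c, Letzter and Sudakov give

\begin{theorem}[\cite{BLS1,BLS2,DGKRS}]\label{tBLS}
We have $b_3(P_{2n})=(3+o(1))n$ and $b_4(P_{2n})=(5+o(1))n$. For fixed $r\ge5$,
\[(2r-4-o(1))n\le b_r(P_{2n})\le(2r-3+o(1))n.\]
\end{theorem}

For $k\ge3$ the monochromatic components are much harder to control, and even the complete host graph with two colors was settled only recently. The next theorem was proved for $k=3$, and conjectured in general, by Haxell, \L uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS}. Lo and Pfenninger~\cite{LP1} proved it for $k=4$, and Pfenninger~\cite{Pf} for all $k$.

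\begin{theorem}[\cite{Pf}]\label{tPf}
For fixed $k\ge3$, the $2$-color Ramsey number of $\Ck$ is $(k+1+o(1))n$.
\end{theorem}

We know of no earlier sharp results for multipartite hosts with $k\ge3$. Here we solve the $2$-color problem asymptotically for all complete multipartite hosts in all uniformities, and in fact for all matroids. We also find the order of $b_r(\Pk)$ in all three parameters for every $r\ge4$. Section~\ref{sEx} contains the extremal colorings and the statements, and Section~\ref{sTools} collects the tools. Sections~\ref{sSetup}--\ref{sEnd} prove the result for two colors, and Section~\ref{sMany} proves the result for four or more.

\section{Examples and results}\label{sEx}

Throughout, $n\ge2$. Both $\Pk$ and $\Ck$ are connected and have $n$ disjoint edges. So a coloring avoids both of them if no monochromatic component has $n$ disjoint edges. When there are two colors, we call them red and blue.

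\subsection{Example with no monochromatic $\Pk$: too few vertices outside $j$ parts}\label{ex1}

Let $V$ be the vertex set of $K^{(k)}_{n_1,\ldots,n_s}$, let $0\le j<k$, and let $F$ be the union of the $j$ largest parts. Suppose that $|V\setminus F|\le(k+1-j)(n-1)$. Split $V\setminus F$ into sets $U_1$ and $U_2$ with $|U_1|\le n-1$ and $|U_2|\le(k-j)(n-1)$. Make an edge red if it meets $U_1$, and blue otherwise. Each blue edge has at least $k-j$ vertices in $U_2$, so neither color has $n$ disjoint edges. A necessary condition for a monochromatic $\Pk$ is therefore
\begin{equation}\label{eNec}
n_{j+1}+\ldots+n_s>(k+1-j)(n-1)\qquad\text{for all }0\le j<k.
\end{equation}

\subsection{Example with no monochromatic $\Pk$ in a matroid}\label{ex2}

Let $M$ be a matroid of rank $k\ge1$ on a finite set $V$, with rank function $\rk$. Its bases form a $k$-graph $\B(M)$. For $k=2$, the graphs $\B(M)$ are, up to isolated vertices, exactly the complete multipartite graphs. For larger $k$ the class contains every $K^{(k)}_{n_1,\ldots,n_s}$, and also, for instance, the spanning trees of any connected multigraph on $k+1$ vertices.

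Example~\ref{ex1} used only that each edge has at most $j$ vertices in $F$, which is true for every set $F$ of rank $j$. Define
\begin{equation}\label{eRho}
\rho(M)=\min\left\{\frac{|V\setminus F|}{k+1-\rk F}\ :\ F\subseteq V,\ \rk F<k\right\}.
\end{equation}
The same coloring shows that
\begin{equation}\label{eNec2}
\mbox{\em if $\rho(M)\le n-1$, then $\B(M)\not\mapsto_2\Pk$.}
\end{equation}

\subsection{Example with no monochromatic $\Pk$ for more colors}\label{ex3}

We view $[q]^k$ as the complete $k$-partite $k$-graph with parts of size $q$. Thus two points are adjacent if they differ in exactly one coordinate.

\begin{defn}
A coloring of $[q]^k$ is {\em pinned} if on each monochromatic component some coordinate is constant. The least number of colors in a pinned coloring of $[q]^k$ is denoted by $\chi(q,k)$.
\end{defn}

Take a pinned coloring and replace each of the $kq$ vertices by a block of $n-1$ copies. For each monochromatic component of the resulting $k$-graph, some block meets all of its edges. Hence
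\begin{equation}\label{eNec3}
\mbox{\em if $\chi(q,k)\le r$, then $b_r(\Pk)>q(n-1)$.}
\end{equation}
Coloring by the first coordinate allows $q=r$. In Section~\ref{sMany} we show that four colors already allow $q>k/4$.

\subsection{Results}

Our first result says that, for two colors, Example~\ref{ex2} is asymptotically the only obstruction.

\begin{theorem}\label{tMain}
For all $k\ge2$ and $\epsilon>0$ there is $n_0$ with the following property. If $n\ge n_0$ and $M$ is a matroid of rank $k$ with $\rho(M)\ge(1+\epsilon)n$, then $\B(M)\mapsto_2\Ck$.
\end{theorem}

By~\eqref{eNec2}, the longest monochromatic tight path or cycle that $\B(M)$ forces thus has $(1+o(1))k\rho(M)$ vertices as $\rho(M)\to\infty$. In $K^{(k)}_{n_1,\ldots,n_s}$, a set of rank $j<k$ meets exactly $j$ parts. So~\eqref{eNec} is asymptotically sufficient.

\begin{cor}\label{cMulti}
Let $k\ge2$, $\epsilon>0$ and $n\ge n_0(k,\epsilon)$. If $s\ge k$ and
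\[n_{j+1}+\ldots+n_s\ge(1+\epsilon)(k+1-j)n\qquad\text{for all }0\le j<k,\]
then $K^{(k)}_{n_1,\ldots,n_s}\mapsto_2\Ck$. In particular, $k+1$ parts of size $(1+o(1))n$ suffice, and
\[b_2(\Pk)=(2+o(1))n\quad\text{and}\quad b_2(\Ck)=(2+o(1))n.\]
\end{cor}

The case $k=2$ is the asymptotic form of Theorem~\ref{tBKLL}, and the case $n_1=\ldots=n_s=1$ is Theorem~\ref{tPf}. Our proof uses neither of them.

The $r$-color $k$-partite Ramsey number of $n$ disjoint edges is $r(n-1)+1$. Together with Corollary~\ref{cMulti} and Theorem~\ref{tBLS}, this might suggest that $b_r(\Pk)=O(rn)$ for all $k$. Our second result shows that from four colors on, a factor of order $k$ is lost.

\begin{theorem}\label{tMany}
For all $r\ge4$, $k\ge2$ and $n\ge2$,
\[\max\{r-10,\ r/16\}\,k(n-1)\ <\ b_r(\Pk)\ \le\ rk(n-1)+1.\]
Moreover, $b_r(\Pk)\le b_r(\Ck)\le(1+o(1))rkn$ for fixed $r$ and $k$ as $n\to\infty$.
\end{theorem}

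So with $k$ large parts of size $N$, each $2$-edge-coloring has a monochromatic tight cycle through about half of the $kN$ vertices, while some $4$-edge-coloring has no monochromatic tight path on more than $(4+o(1))N$ vertices.

Two questions remain open. Unlike Theorem~\ref{tBKLL}, Theorem~\ref{tMain} is only asymptotic, and we do not find the exact thresholds. We also do not know whether $b_3(\Pk)/n$ stays bounded as $k$ grows.

\section{Tools}\label{sTools}

We follow the connected matching method of \L uczak~\cite{Lu}, in its fractional form.

\subsection{Regularity and expansion}

The {\em density} of disjoint sets $V_1,\ldots,V_k$ in a $k$-graph is the proportion of tuples in $V_1\times\ldots\times V_k$ that form edges. The sets are {\em $\gamma$-regular} if this density changes by at most $\gamma$ whenever each $V_i$ is replaced by a subset of size at least $\gamma|V_i|$. We need only the weak Regularity Lemma for hypergraphs.

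\begin{lemma}[see~\cite{Ch}]\label{lReg}
For all $k\ge2$ and $\gamma>0$ there is $t_0$ such that every $k$-graph with a sufficiently large vertex set $V$ has a partition $V=V_0\cup V_1\cup\ldots\cup V_t$ in which $1/\gamma\le t\le t_0$, $|V_0|\le\gamma|V|$, $|V_1|=\ldots=|V_t|$, and all but at most $\gamma t^k$ of the $k$-sets of clusters $V_1,\ldots,V_t$ are $\gamma$-regular.
\end{lemma}

We also use the discrete Cheeger inequality.

\begin{lemma}[see~\cite{Mo}]\label{lCheeger}
Consider a graph on a set $D$ with maximum degree at most $\Delta$, in which at least $\beta|A|$ edges leave each set $A$ with $|A|\le|D|/2$. Then each $f\in\mathbb R^D$ with sum zero satisfies
\[\sum_{xy\text{ an edge}}(f(x)-f(y))^2\ge\frac{\beta^2}{2\Delta}\sum_{x\in D}f(x)^2.\]
\end{lemma}

\subsection{Connected matchings}

For $w\colon V\to\mathbb R$ and $X\subseteq V$, let $w(X)=\sum_{v\in X}w(v)$. A {\em cover} of a $k$-graph $G$ on $V$ is a function $w\colon V\to[0,1]$ with $w(e)\ge1$ for all $e\in G$. Let $\nu^*(G)$ be the fractional matching number of $G$. By linear programming duality, it is the least value of $w(V)$ over all covers $w$. For $\rho>0$, we have $\nu^*(G)\ge\rho$ if and only if some random edge of $G$ contains each vertex with probability at most $1/\rho$.

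Theorem~\ref{tMain} rests on two statements that we prove below. The first has no error term.

\begin{theorem}\label{tFrac}
Let $M$ be a matroid of positive rank. Then every $2$-coloring of $\B(M)$ has a monochromatic connected set $C$ with $\nu^*(C)\ge\rho(M)$.
\end{theorem}

The second is a removal lemma. The step from connected matchings to tight cycles is usually made with strong hypergraph regularity; see Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}. A reduced graph of a matroid need not be a matroid, so we want a version that keeps the original vertex set.

\begin{lemma}\label{lRemoval}
Let $k\ge2$ and $0<\eta<1$, let $N$ be large in terms of $k$ and $\eta$, and let $n\ge\eta N$. From every $N$-vertex $k$-graph with no $\Ck$, one can delete at most $\eta N^k$ edges so that each component $C$ of the remaining $k$-graph has $\nu^*(C)\le n+\eta N$.
\end{lemma}

\subsection{Theorems on bases of matroids}

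The {\em basis graph} of $M$ has vertex set $\B(M)$, with adjacency as in the introduction. For a basis $B$, let $\Gamma_B$ be the graph on $V$ in which $xy$ is an edge if $B\sd\{x,y\}$ is a basis. It is bipartite, with sides $B$ and $V\setminus B$.

\begin{theorem}[Brualdi, Krogdahl; see Chapter 39 in~\cite{Sch}]\label{tExch}
Let $B$ be a basis of $M$.
\begin{enumerate}
\item[(i)] If $B^*$ is a basis and $u\in B\setminus B^*$, then for some $v\in B^*\setminus B$, both $B-u+v$ and $B^*-v+u$ are bases.
\item[(ii)] If $\Gamma_B[X]$ has exactly one perfect matching, then $B\sd X$ is a basis.
\end{enumerate}
\end{theorem}

The following is the mod $2$ form of Maurer's homotopy theorem.

\begin{theorem}[Maurer~\cite{Ma}]\label{tMaurer}
The cycle space over $\mathbb F_2$ of a basis graph is spanned by cycles of length $3$ and $4$.
\end{theorem}

A matroid is {\em connected} if it is not the direct sum of two matroids on nonempty sets. In that case each $\Gamma_B$ is a connected graph. Indeed, if $\Gamma_B$ has no edge between $X$ and $V\setminus X$, then $B\cap X$ spans $X$ and $B\setminus X$ spans $V\setminus X$, so $M$ is the direct sum of its restrictions to these two sets.

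\subsection{Using the tools}

A set of bases with a cover $w$ misses every basis of $w$-weight less than $1$. In Section~\ref{sSetup} we show that, as $w$ ranges over the weights with $w(V)<\rho(M)$, these sets of missed bases are connected and pairwise intersect. In Section~\ref{sConn} we show that in a connected matroid the monochromatic components form a tree, so that one component meets all of these sets. Section~\ref{sSum} handles direct sums and finishes the proof of Theorem~\ref{tFrac}. We prove Lemma~\ref{lRemoval} in Section~\ref{sReg}. In Section~\ref{sEnd} we combine the two statements by restricting $M$ to a random set of bounded size.

\section{Setup of the proof of Theorem~\ref{tFrac}}\label{sSetup}

Fix a matroid $M$ of rank $k\ge1$ on $V$, and let $\rho=\rho(M)$. Note that $\rho>0$. Call $w\colon V\to[0,\infty)$ {\em light} if $w(V)<\rho$, and put
\[L_w=\{B\in\B(M): w(B)<1\}.\]
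A basis is {\em $w$-minimum} if it has the least $w$-weight among all bases.

\begin{lemma}\label{lDescent}
If $B^*$ is $w$-minimum, then each basis $B$ is joined to $B^*$ by a path in the basis graph along which $w$ does not increase. In particular, the set of $w$-minimum bases is connected, and so is $L_w$ if it is nonempty.
\end{lemma}

\begin{proof}
If $B\ne B^*$, take $u$ and $v$ as in Theorem~\ref{tExch}(i). Since $B^*$ is $w$-minimum, $w(v)\le w(u)$. So $B-u+v$ is closer to $B^*$ than $B$ is, and is not heavier. Repeat this step.
\end{proof}

The next lemma is the only place in this section where the formula~\eqref{eRho} is used.

\begin{lemma}\label{lLight}
If $w$ is light, $B$ is $w$-minimum and $u\in B$, then $w(B)+w(u)<1$.
\end{lemma}

\begin{proof}
Let $w_1\le\ldots\le w_k$ be the weights of the elements of $B$, and let $w_0=0$. Suppose that $0\le j<k$ and $w_j\le t<w_{j+1}$, and let $F_t=\{v:w(v)\le t\}$. The $j$ elements of $B\cap F_t$ span $F_t$, since otherwise some element of $F_t$ could replace a heavier element of $B$. So $\rk F_t=j$, and $|V\setminus F_t|\ge(k+1-j)\rho$. Therefore
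\[\rho>w(V)=\int_0^\infty|V\setminus F_t|\,dt\ge\rho\sum_{j=0}^{k-1}(k+1-j)(w_{j+1}-w_j)=\rho\,\big(w(B)+w_k\big).\qedhere\]
\end{proof}

We now interpolate between two weights, as in the Lagrangian method for constrained spanning trees~\cite{RG}.

\begin{lemma}\label{lMeet}
If $w$ and $w'$ are light, then $L_w\cap L_{w'}\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. For $\theta\in[0,1]$, the function $\ell_\theta=\theta w+(1-\theta)w'$ is light. By Lemma~\ref{lLight}, each $\ell_\theta$-minimum basis has $\ell_\theta$-weight less than $1$, and so lies in $L_w\cup L_{w'}$. Let $I$ be the set of $\theta$ for which some $\ell_\theta$-minimum basis lies in $L_w$, and define $I'$ in the same way from $L_{w'}$. These sets are closed and cover $[0,1]$, with $1\in I$ and $0\in I'$. So there is $\theta\in I\cap I'$. Write $\ell=\ell_\theta$.

By Lemma~\ref{lDescent}, there are adjacent $\ell$-minimum bases $B\in L_w$ and $B'=B-u+v\in L_{w'}$. Then $\ell(u)=\ell(v)$. By our assumption, $w(B')\ge1$ and $w'(B)\ge1$. Hence
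\[1\le\theta w(B')+(1-\theta)w'(B)\le\ell(B\cup B')=\ell(B)+\ell(u),\]
contrary to Lemma~\ref{lLight}.
\end{proof}

\section{Dealing with connected matroids}\label{sConn}

In this section $M$ is connected and has positive rank.

\subsection{Cycles in the basis graph}

\begin{lemma}\label{lTri}
Each cycle in the basis graph of $M$ is a sum of triangles over $\mathbb F_2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{tMaurer}, it suffices to consider a $4$-cycle, and we may assume that it has no chord. Then its vertices are
\[B,\quad B\sd e,\quad B\sd e\sd f,\quad B\sd f\]
for some basis $B$ and disjoint edges $e,f$ of $\Gamma_B$. Whenever four sets of this form are bases, we denote the $4$-cycle on them by $Q(B;e,f)$. We show that every $Q(B;e,f)$ is a sum of triangles, by induction on the distance $d\ge1$ between the sets $e$ and $f$ in the connected graph $\Gamma_B$.

\medskip
{\bf Case 1:} $d=1$. Let $g$ be an edge of $\Gamma_B$ meeting both $e$ and $f$. Each of $g$, $g\sd e$, $g\sd f$ and $g\sd e\sd f$ has two elements. So the basis $B\sd g$ is adjacent to all four vertices of $Q(B;e,f)$, which is then a sum of four triangles.

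\medskip
{\bf Case 2:} $d\ge2$. Let $x_0x_1\ldots x_d$ be a shortest path from $e=\{z,x_0\}$ to $f$. Put
\[e_1=\{x_0,x_1\},\qquad e_2=\{z,x_1\},\qquad B'=B\sd e.\]
The bases $B$, $B'$ and $B\sd e_1=B'\sd e_2$ form a triangle. Since $x_0$ has no neighbor in $f$, Theorem~\ref{tExch}(ii) shows that $B\sd e_1\sd f$ is a basis. So taking the symmetric difference with $f$ turns our triangle into a second one. The two triangles are the ends of a prism whose three sides are
\[Q(B;e,f),\qquad Q(B;e_1,f),\qquad Q(B';e_2,f).\]
The five faces of a prism sum to zero, so it is enough to apply induction to the last two sides.

The distance from $e_1$ to $f$ in $\Gamma_B$ is $d-1$. For $1\le i<d$, the vertex $x_{i+1}$ has no neighbor in $e$, so $B\sd e\sd\{x_i,x_{i+1}\}$ is a basis by Theorem~\ref{tExch}(ii). Thus $x_1\ldots x_d$ is also a path in $\Gamma_{B'}$, and the distance from $e_2$ to $f$ in $\Gamma_{B'}$ is at most $d-1$.
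\end{proof}

\subsection{The tree of components}

Given a $2$-coloring of $\B(M)$, let $\mathcal T$ be the graph whose vertices are the monochromatic components, two of them being joined if they contain adjacent bases. For almost complete $k$-graphs, a statement close to the next lemma is due to Lo and Pfenninger~\cite{LP2}; it is a main tool in~\cite{Pf}.

\begin{lemma}\label{lTree}
The graph $\mathcal T$ is a tree.
\end{lemma}

\begin{proof}
The basis graph is connected, and hence so is $\mathcal T$. Suppose that an edge $CC'$ lies on a cycle of $\mathcal T$. Then some cycle of the basis graph has exactly one edge between $C$ and $C'$. The components $C$ and $C'$ have different colors, so a triangle that meets both of them lies in $C\cup C'$. Thus every triangle has an even number of edges between $C$ and $C'$. This contradicts Lemma~\ref{lTri}.
\end{proof}

\subsection{Choosing a component}

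To handle direct sums later, we need the components chosen for different colorings to intersect. The proof adapts the bramble argument from the theory of tree-width~\cite{ST}.

\begin{lemma}\label{lWin}
One can assign to each $2$-coloring $c$ of $\B(M)$ a monochromatic component $W(c)$ so that $\nu^*(W(c))\ge\rho(M)$ and $W(c)\cap W(c')\ne\emptyset$ for all $c$ and $c'$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lDescent} and~\ref{lMeet}, the sets $L_w$ with $w$ light are connected and pairwise intersect. Extend them to a maximal family $\mathcal F$ of pairwise intersecting connected subsets of $\B(M)$. This family does not depend on the coloring.

Fix $c$. For $L\in\mathcal F$, the components that meet $L$ form a subtree of $\mathcal T$. These subtrees pairwise intersect, so by the Helly property of subtrees they have a common vertex $W(c)$. The set $W(c)$ is connected and meets all members of $\mathcal F$. By maximality, $W(c)\in\mathcal F$. Hence any two of the sets $W(c)$ intersect. Finally, a cover $w$ of $W(c)$ satisfies $W(c)\cap L_w=\emptyset$, so it is not light. Thus $\nu^*(W(c))\ge\rho(M)$.
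\end{proof}

\section{Dealing with direct sums}\label{sSum}

Lemma~\ref{lTree} fails for direct sums, and in particular for complete $k$-partite $k$-graphs: in a proper $2$-edge-coloring of $K_{2,2}$, the graph $\mathcal T$ is a $4$-cycle. We therefore remove one summand at a time.

\begin{proof}[Proof of Theorem~\ref{tFrac}]
We use induction on $|V|$. Deleting loops changes neither $\B(M)$ nor $\rho=\rho(M)$, so assume that there are none. If $M$ is connected, we apply Lemma~\ref{lWin}. Otherwise $M=M_1\oplus M_2$, where $M_2$ is connected and both summands have positive rank. Taking in~\eqref{eRho} the sets $F$ that contain the whole ground set of one summand, we see that $\rho(M_1)\ge\rho$ and $\rho(M_2)\ge\rho$.

Let $c$ be the given coloring. For $B_1\in\B(M_1)$, let $W_{B_1}$ be the component that Lemma~\ref{lWin} assigns to the coloring $B_2\mapsto c(B_1\cup B_2)$ of $\B(M_2)$. Give $B_1$ the color of $W_{B_1}$. By induction, this coloring of $\B(M_1)$ has a monochromatic connected set $C_1$ with $\nu^*(C_1)\ge\rho$. The set
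\[C=\{B_1\cup B_2:\ B_1\in C_1,\ B_2\in W_{B_1}\}\]
is monochromatic under $c$. It is connected, because $C_1$ and all the sets $W_{B_1}$ are connected, and $W_{B_1}\cap W_{B_1'}\ne\emptyset$ for adjacent $B_1,B_1'\in C_1$.

Choose a random $B_1\in C_1$ that contains each element with probability at most $1/\rho$. Given $B_1$, choose a random $B_2\in W_{B_1}$ with the same property. Then $B_1\cup B_2$ contains each element of $V$ with probability at most $1/\rho$, so $\nu^*(C)\ge\rho$.
\end{proof}

\section{Regularity}\label{sReg}

In this section we prove Lemma~\ref{lRemoval}. Let $G$ be a $k$-graph with no $\Ck$ on a set $V$ of size $N$, where $n\ge\eta N$. Put
\[\alpha=\frac{\eta}{4k},\qquad\lambda=\frac{\eta\alpha}{8(1+k\log_2(1/\alpha))},\qquad\gamma=\frac{\eta\alpha^k}{10}.\]
A {\em constant} is a positive number that depends only on $k$ and $\eta$, and $N$ is large in terms of all constants.

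\subsection{Splitting the ordered edges into expanders}

A {\em line} in direction $i$ is a set of $N$ tuples in $V^k$ that agree outside coordinate $i$. There are $kN^{k-1}$ lines. We regard each $D\subseteq V^k$ as a graph, in which two tuples are adjacent if they lie on a common line. Write $x\to y$ {\em in $D$} if
\[(y_1,\ldots,y_i,x_{i+1},\ldots,x_k)\in D\qquad\text{for all }0\le i\le k.\]
A {\em chain} of length $m$ is a sequence $x^1\to\ldots\to x^m$ whose $km$ entries are distinct. If $D$ consists of orderings of edges of $G$, then these entries, read in order, form a tight path in $G$. If also $x^m\to x^1$, they form a tight cycle.

Call a nonempty set $D$ {\em $\zeta$-thick} if each line that meets $D$ contains at least $\zeta N$ of its tuples. Changing the coordinates of one tuple in turn, we see that then $|D|\ge(\zeta N)^k$. To {\em $\zeta$-clean} a set means to repeatedly delete all its tuples on a line that contains some, but fewer than $\zeta N$, of them. This deletes at most $k\zeta N^k$ tuples, and leaves a set that is empty or $\zeta$-thick.

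\begin{defn}
A set $D\subseteq V^k$ is an {\em expander} if it is $\alpha$-thick and, for each $A\subseteq D$ with $|A|\le|D|/2$, there are at least $\lambda N|A|$ adjacent pairs between $A$ and $D\setminus A$.
\end{defn}

\begin{lemma}\label{lSplit}
From any subset of $V^k$ one can delete at most $\eta N^k/2$ tuples so that each component of the rest is an expander.
\end{lemma}

\begin{proof}
We alternate two steps. First we $\alpha$-clean the current set, which makes all its components $\alpha$-thick. If some component $D$ is not an expander, we take a set $A$ that shows this. Then, simultaneously on all lines meeting $D$, we delete the smaller of the part in $A$ and the part in $D\setminus A$, breaking ties arbitrarily. This deletes at least one tuple, so the process ends.

Each line is cleaned at most once in the whole process, so all cleanings delete at most $k\alpha N^k=\eta N^k/4$ tuples. In the second step, a line with parts of sizes $a$ and $a'$ carries $aa'\ge\min\{a,a'\}\alpha N/2$ adjacent pairs between $A$ and $D\setminus A$. So this step deletes at most $2\lambda|A|/\alpha$ tuples, and we charge $2\lambda/\alpha$ to each tuple of $A$.

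After the step, no line meets both what is left of $A$ and what is left of $D\setminus A$. So each time a tuple is charged and survives, the size of its component is at least halved. At the time of a charge, this size lies between $\alpha^kN^k$ and $N^k$. Hence each tuple is charged at most $1+k\log_2(1/\alpha)$ times, and the total charge is at most $\eta N^k/4$.
\end{proof}

\subsection{Connecting inside an expander}

\begin{lemma}\label{lConnect}
There are constants $h$ and $c$ such that for every expander $D$ and all $x,y\in D$, there are at least $cN^{kh}$ sequences $(z^1,\ldots,z^h)$ with $x\to z^1\to\ldots\to z^h\to y$ in $D$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the orthogonal projection of $\mathbb R^D$ that averages a function over the part of $D$ on each line in direction $i$. The matrix $T=\Pi_1\cdots\Pi_k$ is doubly stochastic. Its entry $T(x,y)$ is zero unless $x\to y$, and is at most $(\alpha N)^{-k}$.

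Let $f\in\mathbb R^D$ have sum zero and Euclidean norm $1$. The graph $D$ has maximum degree at most $kN$, so Lemma~\ref{lCheeger} gives
\begin{equation}\label{eGap}
\frac{\lambda^2N}{2k}\le\sum_{xy\text{ an edge}}(f(x)-f(y))^2\le N\sum_{i=1}^k\|f-\Pi_if\|^2.
\end{equation}
The second inequality holds because, for $d\le N$ numbers, the sum of the squared pairwise differences is $d$ times the sum of the squared deviations from the mean.

We use a standard estimate for products of projections. Put $f_{k+1}=f$ and $f_i=\Pi_if_{i+1}$, so that $f_1=Tf$. By the Pythagorean theorem, $\sum_i\|f_{i+1}-f_i\|^2=1-\|Tf\|^2$. Since $f_i$ is in the image of $\Pi_i$,
\[\|f-\Pi_if\|^2\le\|f-f_i\|^2\le k(1-\|Tf\|^2).\]
With~\eqref{eGap}, this yields $\|Tf\|\le\kappa:=(1-\lambda^2/(2k^3))^{1/2}<1$.

Choose an integer $h$ with $\kappa^{h-1}\le\alpha^k/2$. Each row and each column of $T$ has sum $1$ and squared norm at most $(\alpha N)^{-k}$. Write $T^{h+1}=T\,T^{h-1}\,T$, and split row $x$ of the first factor and column $y$ of the last into a constant part and a part with sum zero. We obtain
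\[T^{h+1}(x,y)\ge\frac1{|D|}-\frac{\kappa^{h-1}}{(\alpha N)^k}\ge\frac1{2N^k}.\]
Each sequence $(z^1,\ldots,z^h)$ contributes at most $(\alpha N)^{-k(h+1)}$ to this entry. So we can take $c=\alpha^{k(h+1)}/2$.
\end{proof}

\subsection{Handling a large matching in the reduced graph}

The reservoir and the greedy paths in the next proof follow R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{lemma}\label{lCover}
Let $D$ be an expander consisting of orderings of edges of $G$, and let $H$ be the set of edges that have an ordering in $D$. Then there is $w\colon V\to[0,1]$ with $w(V)\le n+5\gamma N$ such that $w(e)\ge1$ for all but at most $4\gamma N^k$ edges $e\in H$.
\end{lemma}

\begin{proof}
{\bf Step 1:} We set aside a reservoir. Fix $x,y\in D$. Call a sequence from Lemma~\ref{lConnect} an {\em $(x,y)$-connector} if its $kh$ entries are distinct. Only $O(N^{kh-1})$ sequences have a repeated entry, and only $O(N^{kh-1})$ contain a given vertex. So we can greedily choose $\Omega(N)$ vertex-disjoint $(x,y)$-connectors. Put each vertex into a set $Z$ independently with probability $\gamma$. By Chernoff's inequality and a union bound over the at most $N^{2k}$ pairs, we can fix $Z$ such that $|Z|\le2\gamma N$ and, for all $x,y\in D$, the set $Z$ contains at least $\sqrt N$ vertex-disjoint $(x,y)$-connectors.

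\medskip
{\bf Step 2:} We define $w$. Apply Lemma~\ref{lReg} to $H[V\setminus Z]$, obtaining $V_0$ and clusters $V_1,\ldots,V_t$ of common size $m\ge N/(2t_0)$. Let $H^*$ be the $k$-graph on the clusters whose edges are the $\gamma$-regular $k$-sets of density at least $2\gamma$. Let $w=1$ on $Z\cup V_0$, and on each cluster let $w$ take the value that a minimum cover of $H^*$ gives to that cluster. Then
\[w(V)\le3\gamma N+m\nu^*(H^*).\]
An edge $e\in H$ with $w(e)<1$ has two vertices in one cluster, or crosses an irregular $k$-set of clusters, or crosses a $k$-set of density less than $2\gamma$. There are at most $N^k/t+\gamma N^k+2\gamma N^k\le4\gamma N^k$ such edges. So we are done unless $m\nu^*(H^*)>n+2\gamma N$. We assume this and find $\Ck$ in $G$.

\medskip
{\bf Step 3:} We find a bounded number of chains of total length at least $n$. Let $\phi$ be a maximum fractional matching of $H^*$, and for $E\in H^*$ let $n_E=\lfloor(1-\gamma)\phi(E)m\rfloor$. Since $m\nu^*(H^*)\le N$,
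\[\sum_{E\in H^*}n_E\ge m\nu^*(H^*)-\gamma N-t_0^k\ge n.\]
We choose vertex-disjoint chains in $D$ one at a time. For each $E$ we want chains of total length $n_E$ whose tuples have one entry in each cluster of $E$. As $\phi$ is a fractional matching, each cluster keeps at least $\gamma m$ unused vertices throughout.

By regularity, at any moment at least $\gamma^{k+1}m^k$ edges of $H$ cross the unused parts of the clusters of $E$. So these parts can be ordered as $U_1,\ldots,U_k$ in such a way that
\[|D\cap(U_1\times\ldots\times U_k)|\ge\gamma^{k+1}m^k/k!>k\zeta N^k,\]
where $\zeta$ is a small constant. Cleaning gives a $\zeta$-thick subset. In it we can build a chain of any length up to $\zeta N$ by changing coordinates $1,\ldots,k$ in turn: when we choose an entry of the $j$th tuple, there are at least $\zeta N$ options, of which at most $j-1$ have been used. So all chains for $E$, except possibly the last, can have length $\lfloor\zeta N\rfloor$. The total number $p$ of chains is then at most $t_0^k+2/\zeta$.

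\medskip
{\bf Step 4:} We close the cycle. Since $n\ge\eta N\ge p(h+1)$, we can shorten the chains, keeping each nonempty, so that their total length is exactly $n-ph$. Order them cyclically, and join the last tuple of each to the first tuple of the next by a connector in $Z$. These connectors can be chosen vertex-disjoint, because $pkh<\sqrt N$. The result is a copy of $\Ck$ in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lRemoval}]
Apply Lemma~\ref{lSplit} to the set of all orderings of edges of $G$. There are at most $\alpha^{-k}$ resulting components $D_j$. Let $H_j$ and $w_j$ be given by Lemma~\ref{lCover} for $D_j$. Delete from $G$ each edge that has an ordering outside $\bigcup_jD_j$, and, for each $j$, each edge $e\in H_j$ with $w_j(e)<1$. At most $(\eta/2+4\gamma\alpha^{-k})N^k\le\eta N^k$ edges are deleted.

Let $e$ and $e'$ be adjacent remaining edges, and suppose that $e$ has an ordering in $D_j$. Some ordering of $e'$ lies on a common line with it. That ordering is in $\bigcup_iD_i$, and hence in $D_j$. So each component $C$ of the remaining $k$-graph lies in some $H_j$. Then $w_j$ is a cover of $C$, and $\nu^*(C)\le n+5\gamma N\le n+\eta N$.
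\end{proof}

\section{Completion of the proof of Theorem~\ref{tMain}}\label{sEnd}

We may assume that $\epsilon\le1$. Let $\rho(M)\ge(1+\epsilon)n$, and suppose that some $2$-coloring of $\B(M)$ has no monochromatic $\Ck$.

\subsection{Reducing the ground set}

We first make $|V|$ linear in $n$, using the idea of sparse connectivity certificates~\cite{NI}. Let $t=2(k+1)n$. For $i=1,\ldots,t$, let $I_i$ be a maximal independent subset of $V\setminus(I_1\cup\ldots\cup I_{i-1})$, and let $U=I_1\cup\ldots\cup I_t$.

Let $F$ be a flat of rank less than $k$. If some element lies outside $F\cup U$, then each $I_i$ spans it, and so each $I_i$ has an element outside $F$. In all cases, therefore,
\[|U\setminus F|\ge\min\{t,|V\setminus F|\}\ge(k+1-\rk F)(1+\epsilon)n.\]
Every set lies in a flat of the same rank, so the restriction $M|U$ has rank $k$ and $\rho(M|U)\ge(1+\epsilon)n$. Replacing $M$ by $M|U$, we may assume that $N:=|V|\le2k(k+1)n$.

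\subsection{Passing to a random restriction}

Let $a=n/N$ and $\delta=\epsilon/(8k(k+1))$. Then $a\ge\epsilon a\ge4\delta$, so $\rho(M)\ge(a+4\delta)N$. Choose an integer $m\ge2k/\delta$ with $2(m+1)^ke^{-\delta^2m/2}\le1/4$, and put $\eta=\min\{\delta,m^{-k}/8\}$. These numbers depend only on $k$ and $\epsilon$, while $N\ge n$ is large.

Apply Lemma~\ref{lRemoval} to each color. This deletes at most $2\eta N^k$ bases. For each monochromatic component $C$ of what remains, fix a cover $w_C$ with $w_C(V)\le(a+\delta)N$. We get rid of the missing bases by sampling. (For graphs, Letzter~\cite{Le} gave a different reduction from almost complete to complete hosts.)

Choose $v_1,\ldots,v_m\in V$ independently and uniformly, and let $S=\{v_1,\ldots,v_m\}$. We claim that with positive probability all of the following hold.
\begin{enumerate}
\item[(a)] The $v_i$ are distinct, and $S$ contains no deleted basis.
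\item[(b)] If $F$ is the flat spanned by fewer than $k$ of the $v_i$, then $v_i\notin F$ for at least $(k+1-\rk F)(a+3\delta)m$ indices $i$.
\item[(c)] If $S$ contains a basis from a component $C$, then $\sum_iw_C(v_i)\le(a+2\delta)m$.
\end{enumerate}
Property (a) fails with probability at most $m^2/N+2\eta m^k<1/2$. For the other two, fix $J\subseteq[m]$ with $|J|\le k$, and let $g\colon V\to[0,1]$ be determined by $(v_j)_{j\in J}$. Condition on these elements and apply Hoeffding's inequality to the others. Since $k\le\delta m/2$, we get
\[\Pr\left(\Big|\sum_{i=1}^mg(v_i)-\frac mN\,g(V)\Big|>\delta m\right)\le2e^{-\delta^2m/2}.\]
For (b) we take $g$ to be the indicator of $V\setminus F$, and for (c) we take $g=w_C$. There are at most $(m+1)^k$ sets $J$, so (b) or (c) fails with probability at most $1/4$. This proves the claim.

Fix such a set $S$. By (a) and (b), the matroid $M|S$ has rank $k$ and $\rho(M|S)\ge(a+3\delta)m$. Theorem~\ref{tFrac} gives a monochromatic connected set $C'\subseteq\B(M|S)$ with $\nu^*(C')\ge(a+3\delta)m$. By (a), $C'$ lies in one of the components $C$. By (c), the restriction of $w_C$ to $S$ is a cover of $C'$ of weight at most $(a+2\delta)m$. This contradiction proves Theorem~\ref{tMain}.\qed

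\section{Proof of Theorem~\ref{tMany} on four or more colors}\label{sMany}

\subsection{Composing pinned colorings}

Let $\st(a,b)$ be the least number of star forests that partition the edges of $K_{a,b}$. The lower bounds in Theorem~\ref{tBLS} come from blowing up such partitions~\cite{DGKRS}. The new step is to apply a partition to the {\em colors} of two earlier colorings. This can be repeated, and each round roughly halves the number of colors.

\begin{lemma}\label{lComp}
If $\chi(q,k_1)\le a$ and $\chi(q,k_2)\le b$, then $\chi(q,k_1+k_2)\le\st(a,b)$.
\end{lemma}

\begin{proof}
Take pinned colorings $c_1$ of $[q]^{k_1}$ and $c_2$ of $[q]^{k_2}$ whose sets of colors are the two sides of $K_{a,b}$. Partition $K_{a,b}$ into $\st(a,b)$ star forests, and color $(x,y)\in[q]^{k_1}\times[q]^{k_2}$ by the forest that contains the edge $c_1(x)c_2(y)$.

Adjacent points give equal or intersecting edges. So all points of a monochromatic component $C$ give edges of a single star. By symmetry, assume that its center is a color of $c_1$. Then the projection of $C$ to $[q]^{k_1}$ is connected and is monochromatic under $c_1$. Hence some coordinate is constant on it, and so also on $C$.
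\end{proof}

\subsection{Star forests}

The numbers $\st(a,b)$ were studied in~\cite{EFNU,EU}, and parts (ii) and (iii) below are known; see also~\cite{DGKRS}. We include proofs of the bounds that we need.

\begin{lemma}\label{lStar}
For all positive integers $a$, $b$ and $t$,
\[\text{\rm(i) }\st(a,b)\le\left\lceil\frac{ab}{a+b}\right\rceil+4;\qquad\text{\rm(ii) }\st(2t,2t)\le t+2;\qquad\text{\rm(iii) }\st(5,5)\le4.\]
\end{lemma}

\begin{proof}
We prove (i) and (ii) together. Let $t=\lceil ab/(a+b)\rceil\le\min\{a,b\}$, which agrees with (ii) when $a=b=2t$. Call the vertices of the two sides {\em rows} and {\em columns}, and index them modulo $a$ and $b$. For $j\in\mathbb Z$ let $\sigma(j)=\lfloor ja/b\rfloor$, so that $\sigma(j+b)=\sigma(j)+a$. We orient the edges and color them with residues modulo $t$.

For $0\le j<b$ and each integer $i$ with $\sigma(j)\le i<\sigma(j)+t$, direct an edge from column $j$ to row $i\bmod a$, and give it color $i\bmod t$. Here $0\le i<2a$.

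Now fix a row $i$ with $0\le i<a$. The integers $j$ with $i<\sigma(j)\le i+a$ represent each column once, and satisfy $0<j<2b$. Those with $\sigma(j)>i+a-t$ represent exactly the columns already directed to row $i$. The others are the integers in a half-open interval of length $(a-t)b/a\le t$. For each of them, direct an edge from row $i$ to column $j\bmod b$, and give it color $j\bmod t$.

The edges leaving a vertex now have distinct colors. The edges entering a vertex have at most two colors, and at most one if $t$ divides both $a$ and $b$. Uncolor each edge whose tail is entered by an edge of the same color. In each color, every remaining edge has a tail of degree one, so we have $t$ star forests. Each vertex is the tail of at most two uncolored edges. So these edges split into four classes, in each of which the tails are distinct and lie on one side. Such a class is a star forest. If $a=b=2t$, each vertex is the tail of at most one uncolored edge, and two classes suffice.

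For (iii), color the edges of $K_{5,5}$ by the matrix
\[\begin{pmatrix}1&3&1&4&2\\3&1&4&1&2\\2&3&2&4&1\\3&2&4&2&1\\4&4&3&3&1\end{pmatrix}.\]
Each entry occurs only once in its row or only once in its column, so each color is a star forest.
\end{proof}

\subsection{The lower bounds}

Clearly $\chi(q,1)=q$, and ignoring a coordinate shows that $\chi(q,k+1)\le\chi(q,k)$. We first prove by induction on $k\ge1$ that
\begin{equation}\label{eChi}
\chi(q,k)\le\frac qk+10-\frac{10}{k^2}.
\end{equation}
The case $k=1$ is clear. For $k\ge2$, put $k_1=\lfloor k/2\rfloor$, $k_2=\lceil k/2\rceil$, $a=\chi(q,k_1)$ and $b=\chi(q,k_2)$. By the Cauchy--Schwarz inequality, $k^2\le(k_1^2a+k_2^2b)(1/a+1/b)$. Using induction and $k_1^2+k_2^2\le(k^2+1)/2$, we get
\[\frac{ab}{a+b}\le\frac{k_1^2a+k_2^2b}{k^2}\le\frac{qk+10(k_1^2+k_2^2)-20}{k^2}\le\frac qk+5-\frac{15}{k^2}.\]
Now~\eqref{eChi} follows from Lemmas~\ref{lComp} and~\ref{lStar}(i). For $r>10$, taking $q=(r-10)k$ in~\eqref{eNec3} gives $b_r(\Pk)>(r-10)k(n-1)$.

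For small $r$ we use the bound
\begin{equation}\label{ePow}
\chi\big(4+2^h(r-4),\,2^h\big)\le r\qquad\text{for all }r\ge5\text{ and }h\ge0.
\end{equation}
This is clear for $h=0$. If it holds for $h$, then with $2r-4$ in place of $r$ it says that $\chi(q,2^h)\le2r-4$ for $q=4+2^{h+1}(r-4)$. Lemmas~\ref{lComp} and~\ref{lStar}(ii) then give $\chi(q,2^{h+1})\le r$, as required.

\medskip
{\bf Case 1:} $r\ge5$. Choose $h$ with $k/2<2^h\le k$. By~\eqref{ePow}, $\chi(q,k)\le r$ for some $q>(r-4)k/2\ge rk/10$.

\medskip
{\bf Case 2:} $r=4$. Choose $h\ge0$ with $k/4<2^h\le k/2$, and let $q=4+2^h>k/4$. By~\eqref{ePow}, $\chi(q,2^h)\le5$. Lemmas~\ref{lComp} and~\ref{lStar}(iii) give $\chi(q,k)\le\chi(q,2^{h+1})\le4$.

\medskip
In both cases,~\eqref{eNec3} yields $b_r(\Pk)>rk(n-1)/16$.

\subsection{Completion of the proof}

The upper bounds follow from a standard greedy argument. Let $G\subseteq[N]^k$ be a $k$-partite $k$-graph with more than $k(m-1)N^{k-1}$ edges. Repeatedly delete all edges on a line that contains between $1$ and $m-1$ of them. There are $kN^{k-1}$ lines, so a nonempty set remains, and each line meeting it contains at least $m$ of its edges. Changing the coordinates in turn, we find a chain of length $m$. Thus
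\begin{equation}\label{eGreedy}
\mbox{\em if $|G|>k(m-1)N^{k-1}$, then $G$ contains $P^{(k)}_{km}$.}
\end{equation}
In an $r$-coloring of $[N]^k$, the largest color class $G$ has at least $N^k/r$ edges. For $N=rk(n-1)+1$, it contains $\Pk$ by~\eqref{eGreedy}.

Finally, fix $\epsilon>0$, let $N=\lceil(1+2\epsilon)rkn\rceil$ with $n$ large, and suppose that $G$ has no $\Ck$. Apply Lemma~\ref{lRemoval} to $G$, which has $kN$ vertices, with $\eta$ small in terms of $\epsilon$, $r$ and $k$. More than $k(1+\epsilon)nN^{k-1}$ edges remain, and each remaining component $C$ has $\nu^*(C)<(1+\epsilon)n$. But by~\eqref{eGreedy}, the remaining edges contain a tight path with $\lceil(1+\epsilon)n\rceil$ disjoint edges. This contradiction shows that $b_r(\Ck)\le(1+o(1))rkn$. Since $\Pk\subseteq\Ck$, the proof is complete.\qed

\begin{thebibliography}{99}
\small

\bibitem{ABCM} P. Allen, J. B\"ottcher, O. Cooley and R. Mycroft, Tight cycles and regular slices in dense hypergraphs, {\em J. Combin. Theory Ser. A} 149 (2017), 30--100.

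\bibitem{BKLL} J. Balogh, A. Kostochka, M. Lavrov and X. Liu, Long monochromatic paths and cycles in $2$-edge-colored multipartite graphs, arXiv:1905.04657.

\bibitem{BLS1} M. Buci\'c, S. Letzter and B. Sudakov, Three colour bipartite Ramsey number of cycles and paths, arXiv:1803.03689.

\bibitem{BLS2} M. Buci\'c, S. Letzter and B. Sudakov, Multicolour bipartite Ramsey number of paths, arXiv:1901.05834.

\bibitem{Ch} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, {\em Random Structures Algorithms} 2 (1991), 241--252.

\bibitem{DGKRS} L. DeBiasio, A. Gy\'arf\'as, R. A. Krueger, M. Ruszink\'o and G. N. S\'ark\"ozy, Monochromatic balanced components, matchings, and paths in multicolored complete bipartite graphs, {\em J. Comb.} 11 (2020), 35--45.

\bibitem{EFNU} Y. Egawa, T. Fukuda, S. Nagoya and M. Urabe, A decomposition of complete bipartite graphs into edge-disjoint subgraphs with star components, {\em Discrete Math.} 58 (1986), 93--95.

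\bibitem{EU} H. Enomoto and Y. Usami, The star arboricity of complete bipartite graphs, in: {\em Graph Theory, Combinatorics, and Applications}, Vol.~1 (Kalamazoo, 1988), Wiley, 389--396.

\bibitem{FS} R. J. Faudree and R. H. Schelp, Path-path Ramsey-type numbers for the complete bipartite graph, {\em J. Combin. Theory Ser. B} 19 (1975), 161--173.

\bibitem{GG} L. Gerencs\'er and A. Gy\'arf\'as, On Ramsey-type problems, {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.

\bibitem{GL} A. Gy\'arf\'as and J. Lehel, A Ramsey-type problem in directed and bipartite graphs, {\em Period. Math. Hungar.} 3 (1973), 299--304.

\bibitem{GRSS} A. Gy\'arf\'as, M. Ruszink\'o, G. N. S\'ark\"ozy and E. Szemer\'edi, Tripartite Ramsey numbers for paths, {\em J. Graph Theory} 55 (2007), 164--174.

\bibitem{HLPRRS} P. E. Haxell, T. \L uczak, Y. Peng, V. R\"odl, A. Ruci\'nski and J. Skokan, The Ramsey number for $3$-uniform tight hypergraph cycles, {\em Combin. Probab. Comput.} 18 (2009), 165--203.

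\bibitem{Le} S. Letzter, An improvement on \L uczak's connected matchings method, arXiv:2009.03119.

\bibitem{LP1} A. Lo and V. Pfenninger, The Ramsey number for $4$-uniform tight cycles, arXiv:2111.05276.

\bibitem{LP2} A. Lo and V. Pfenninger, Almost partitioning every $2$-edge-coloured complete $k$-graph into $k$ monochromatic tight cycles, {\em Innov. Graph Theory} 1 (2024).

\bibitem{Lu} T. \L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, {\em J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{Ma} S. B. Maurer, Matroid basis graphs I, {\em J. Combin. Theory Ser. B} 14 (1973), 216--240.

\bibitem{Mo} B. Mohar, Isoperimetric numbers of graphs, {\em J. Combin. Theory Ser. B} 47 (1989), 274--291.

\bibitem{NI} H. Nagamochi and T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, {\em Algorithmica} 7 (1992), 583--596.

\bibitem{Pf} V. Pfenninger, On $k$-uniform tight cycles: the Ramsey number for $C^{(k)}_{kn}$ and an approximate Lehel's conjecture, arXiv:2406.14468.

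\bibitem{RG} R. Ravi and M. X. Goemans, The constrained minimum spanning tree problem, in: {\em SWAT '96}, Lecture Notes in Comput. Sci. 1097, Springer, 1996, 66--75.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, {\em Combinatorica} 28 (2008), 229--260.

\bibitem{Sch} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{ST} P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width, {\em J. Combin. Theory Ser. B} 58 (1993), 22--33.

\end{thebibliography}

\end{document}
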